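\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[paperwidth=8.5in,paperheight=11in,top=1.25in,bottom=1.25in,left=1in,right=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Dil}{\mathcal{D}}
\newcommand{\Cov}{\mathcal{C}}
\newcommand{\Kol}{\mathcal{K}_{M,B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}

\title{Energy comparison and Gaussian upper bounds\\ for non-homogeneous Kolmogorov equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the Gaussian upper bound of Lanconelli and Pascucci for
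Kolmogorov equations with bounded measurable coefficients. It rests on one energy estimate, which
compares a solution with a small multiple of a Gaussian convolution. No Sobolev or Nash inequality,
potential estimate, averaging lemma or Moser iteration is needed.
\end{abstract}

\section{Introduction}
Our subject is the degenerate parabolic equation
\begin{equation}\label{PDE}
 Lu:=\sum_{i,j=1}^{m_0}\partial_{x_i}(a_{ij}\partial_{x_j}u)+\sum_{i=1}^{m_0}\partial_{x_i}(a_iu)
 +cu+\langle Bx,Du\rangle+\partial_tu=0,\qquad (t,x)\in\R\times\R^d,
\end{equation}
where $1\le m_0\le d$ and $D$ is the gradient in $\R^d$. Two hypotheses are in force throughout.

\begin{assumption}\label{assA}
The real functions $a_{ij},a_i,c$ are measurable and bounded. The $m_0\times m_0$ matrix
$A=(a_{ij})$ is symmetric, and $\mu^{-1}I\le A(t,x)\le\mu I$ for some $\mu\ge1$ and all $(t,x)$.
\end{assumption}

\begin{assumption}\label{assB}
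For some integers $m_0\ge m_1\ge\dots\ge m_\nu\ge1$ with sum $d$, the constant real matrix $B$ can
be written as
\[
 B=\begin{pmatrix}
 \ast&\ast&\cdots&\ast&\ast\\ B_1&\ast&\cdots&\ast&\ast\\ 0&B_2&\cdots&\ast&\ast\\
 \vdots&\vdots&\ddots&\vdots&\vdots\\ 0&0&\cdots&B_\nu&\ast
 \end{pmatrix},
\]
with $B_i$ of size $m_i\times m_{i-1}$ and rank $m_i$. Nothing is required of the $\ast$-blocks.
\end{assumption}

The model is $\partial_{vv}+v\partial_x+\partial_t$, which governs the velocity and position of a
particle subject to a white-noise force. Equations of this type also occur in kinetic theory and in
the pricing of Asian options; see \cite{LP} for references.

For $m_0=d$ and $B=0$, bounds on the fundamental solution that do not depend on the regularity of
the coefficients are due to Nash \cite{Nash} and Aronson \cite{Aronson}. In the degenerate case the
first such bound was found by Pascucci and Polidoro \cite{PP03}, for vanishing $\ast$-blocks and
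without lower order terms. The underlying local $L^2$--$L^\infty$ estimates were developed in
\cite{PP04,CPP}. Lanconelli and Pascucci \cite{LP} proved the Gaussian upper bound for the general
equation \eqref{PDE}. Lower bounds are in \cite{LPP}, and existence results in \cite{AR,AIN}.

\medskip
The purpose of this paper is to give a simpler proof of the theorem of \cite{LP}. We first fix the
terminology.

\begin{notation}
We write $L\in\Kol$ if Assumptions \ref{assA} and \ref{assB} hold and none of $\mu$,
$\|a_i\|_\infty$, $\|c\|_\infty$ exceeds $M$. We put
$D_{m_0}=(\partial_{x_1},\dots,\partial_{x_{m_0}})$ and
\[
 \Dil(r)=\mathrm{diag}\,(rI_{m_0},r^3I_{m_1},\dots,r^{2\nu+1}I_{m_\nu}),\qquad
 Q=m_0+3m_1+\dots+(2\nu+1)m_\nu,
\]
so that $\det\Dil(r)=r^Q$. The norm of $L^p(\R^d)$ is denoted by $\|\cdot\|_p$.
\end{notation}

\begin{definition}\label{deffs}
A \emph{weak solution} of \eqref{PDE} is a distributional solution with $u,D_{m_0}u\in L^2_\loc$. A
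\emph{fundamental solution} of $L$ is a function $\Gamma(t,x;T,y)$, $t<T$, locally integrable in
$(x,y)$, with the following property. For all $T\in\R$ and $\varphi\in C_0^\infty(\R^d)$, the
function
\[
 u(t,x)=\int_{\R^d}\Gamma(t,x;T,y)\varphi(y)\,dy\quad(t<T),\qquad u(T,\cdot)=\varphi,
\]
is a weak solution for $t<T$, is bounded on each strip $[t,T]\times\R^d$, and is continuous in
$t\le T$ with values in $L^2_\loc(\R^d)$.
\end{definition}

In \cite{LP} a fundamental solution is taken as given, and its use there includes this
representation of bounded solutions. Weak solutions in \cite{LP} satisfy an additional
integrability condition, so they are weak solutions in our sense. Our argument also yields
existence and uniqueness.

\begin{theorem}\label{main}
Every $L\in\Kol$ has a fundamental solution $\Gamma$, and for each $t<T$ the function
$\Gamma(t,\cdot\,;T,\cdot)$ is unique up to a null set. For every $T_0>0$ there is
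$C=C(M,B,T_0)>0$ such that, whenever $0<T-t\le T_0$,
\begin{equation}\label{bound}
 0\le\Gamma(t,x;T,y)\le\frac{C}{(T-t)^{\frac Q2}}
 \exp\left(-\frac1C\left|\Dil\big((T-t)^{-\frac12}\big)\big(x-e^{-(T-t)B}y\big)\right|^2\right)
\end{equation}
for almost all $(x,y)$. If $\Gamma$ is continuous in $x$ and in $y$, then \eqref{bound} holds for
all $x,y\in\R^d$.
\end{theorem}

The earlier proofs known to us pass through a functional inequality that recovers integrability or
regularity in the directions where there is no diffusion. In \cite{LP} this is a Sobolev inequality
for sub-solutions, derived from potential estimates. It is followed by Moser's iteration, Aronson's
weighted estimates and a Chapman--Kolmogorov argument. For the kinetic operator, Auscher, Imbert
and Niebel \cite{AIN} obtain the bound by Davies' method, taking as input the local
$L^2$--$L^\infty$ estimates of \cite{GIMV}, which use velocity averaging. Henderson, Lucertini and
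Wang \cite{HLW} prove a kinetic Nash inequality and deduce the on-diagonal bound. For non-local
diffusions, Auscher and Niebel \cite{AN} combine transfer of regularity, an anisotropic Nash
inequality and an iteration of weighted $L^p$ bounds, and they expect this to work in the local
case as well. See \cite{Gaddy,Auscher} for other recent developments.

We replace all of these inequalities by the following observation, stated here for $a_i=c=0$. Take
the part of a solution above a level $k$, and let a fraction $\eps$ of it evolve under the
\emph{constant-coefficient} equation. Call the result $g$. The ordinary energy estimate shows that
the squared $L^2$ norm of $(u-k-g)_+$ is at most
\[
 (1-\eps)^2+K\eps^2
\]
times the initial squared norm of $(u-k)_+$, with $K=K(M)$. For small $\eps$ this factor is less
than $1$, however large $K$ is. Moreover $g$ is a Gaussian convolution, so it is bounded after a
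short time and can be absorbed into the level. Repeating the step gives geometric decay, and hence
an $L^2$--$L^\infty$ bound. The argument uses no conservation of mass and tolerates all lower order
terms. It therefore applies unchanged to the adjoint equation and to exponentially weighted
solutions, and \eqref{bound} follows at once.

This contraction is the step that we believe to be new. The other ideas are borrowed. Truncation at
increasing levels is De Giorgi's \cite{DG}, and levels tuned to give geometric decay appear in
\cite{KM}. Using the constant-coefficient Kolmogorov kernel to study rough equations is the idea of
\cite{PP04}. The duality argument is Nash's \cite{Nash}. The exponential weights are Davies'
\cite{Davies,FS}, and were brought to kinetic equations in \cite{AIN}. The rescaled matrices
$B_\lambda$ below come from \cite{LPo} and are also used in \cite{LP}. No result of these papers
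is assumed.

\medskip
It is convenient to work in coordinates that move with the drift. They lead to the following class
of equations.

\begin{definition}\label{defred}
Let $M,\kappa,\Lambda\ge1$. A \emph{reduced equation} is an equation
\begin{equation}\label{red}
 \partial_su=X\cdot(AXu+au)+\langle b,Xu\rangle+cu,\qquad X=\sigma_s^*D,\qquad (s,z)\in[0,1]\times\R^d,
\end{equation}
where $\sigma_s$ is a $d\times m_0$ matrix that is continuous in $s$ and independent of $z$, with
\begin{equation}\label{gram}
 \|\sigma_s\|\le\kappa,\qquad \det\Cov(r,s)\ge\kappa^{-4}(s-r)^Q\quad(0\le r<s\le1),\qquad
 \Cov(r,s):=\int_r^s\sigma_\rho\sigma_\rho^*\,d\rho,
\end{equation}
and where $A=A^*$, $a$, $b$, $c$ are real measurable functions of $(s,z)$ with
\begin{equation}\label{coef}
 M^{-1}I\le A\le MI,\qquad |a|,|b|\le\Lambda,\qquad |c|\le\Lambda^2.
\end{equation}
An \emph{energy solution} on $[r,r']$ is a distributional solution $u\in C([r,r'];L^2(\R^d))$ with
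$Xu\in L^2(]r,r'[\times\R^d)$.
\end{definition}

\begin{lemma}\label{lred}
Let $L\in\Kol$, $0<T-t\le T_0$, $\lambda=\sqrt{T-t}$ and
$B_\lambda=\lambda^2\Dil(\lambda)^{-1}B\Dil(\lambda)$. The substitution
\begin{equation}\label{subst}
 \widetilde u(s,z)=u\big(T-\lambda^2s,\ \Dil(\lambda)e^{-sB_\lambda}z\big)
\end{equation}
turns \eqref{PDE} on $]t,T[\times\R^d$ into a reduced equation, and $\lambda D_{m_0}u$ into
$X\widetilde u$. The constants $\kappa$ and $\Lambda$, and an upper bound for $\|B_\lambda\|$, can
be chosen to depend only on $M$, $B$ and $T_0$.
\end{lemma}

\begin{proof}
Let $\sigma$ consist of the first $m_0$ columns of $I_d$, and put $\sigma_s=e^{sB_\lambda}\sigma$.
Since $\Dil(\lambda)e^{-sB_\lambda}=e^{-\lambda^2sB}\Dil(\lambda)$ and
$\Dil(\lambda)\sigma=\lambda\sigma$, we have
\[
 \partial_s\widetilde u=-\lambda^2\big(\partial_tu+\langle Bx,Du\rangle\big),\qquad
 X\widetilde u=\lambda D_{m_0}u .
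\]
This gives \eqref{red} with coefficients $A$, $\lambda(a_i)$, $0$, $\lambda^2c$, written in the new
variables. So \eqref{coef} holds with $\Lambda=1+M\sqrt{m_0T_0}$.

The block $(i,j)$ of $B_\lambda$ is $\lambda^{2(j-i+1)}$ times that of $B$. Hence $B_\lambda$ is a
polynomial in $\lambda$, and it satisfies Assumption \ref{assB} with the same $B_1,\dots,B_\nu$ for
every $\lambda\ge0$. In particular $B_\lambda$ and $\sigma_s$ are bounded for
$0\le\lambda\le\sqrt{T_0}$. The matrix
\[
 V_\lambda=\int_0^1(e^{\rho B_\lambda}\sigma)(e^{\rho B_\lambda}\sigma)^*\,d\rho
\]
is positive definite. Indeed, $\langle V_\lambda\xi,\xi\rangle=0$ forces
$\xi^*B_\lambda^j\sigma=0$ for all $j\ge0$. Number the blocks from $0$ to $\nu$. The $j$-th block of
$B_\lambda^j\sigma$ is $B_j\cdots B_1$ (the identity if $j=0$), which has rank $m_j$, and the later
blocks are zero. So the blocks of $\xi$ vanish one after another. By continuity, $\det V_\lambda$
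has a positive minimum on $[0,\sqrt{T_0}]$. Finally, with $\ell=\sqrt{s-r}\le1$ we have
$\ell e^{\ell^2\rho B_\lambda}\sigma=\Dil(\ell)e^{\rho B_{\lambda\ell}}\sigma$, and so
\[
 \Cov(r,s)=e^{rB_\lambda}\Dil(\ell)V_{\lambda\ell}\Dil(\ell)e^{rB_\lambda^*},\qquad
 \det\Cov(r,s)=e^{2r\,\mathrm{tr}B_\lambda}(s-r)^Q\det V_{\lambda\ell}.
\]
This proves \eqref{gram}.
\end{proof}

Section \ref{sec2} contains the $L^2$--$L^\infty$ bound for reduced equations, and Section
\ref{sec3} deduces Theorem \ref{main}. The standard $L^2$ facts that we use (the chain rule,
solvability of the Cauchy problem, and uniqueness) are proved in Appendix \ref{app}.

\section{A linear iterative method}\label{sec2}
In this section we prove the following estimate. Until the proof of Theorem \ref{main}, the letter
$C$ stands for positive constants that depend only on $M$, $\kappa$ and $Q$, and not on $\Lambda$.

\begin{theorem}\label{tsup}
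Every energy solution of a reduced equation on $[\frac12,1]$ satisfies
\[
 \|u(1)\|_\infty\le e^{C\Lambda^2}\|u(\tfrac12)\|_2 .
\]
\end{theorem}

The comparison functions are solutions of $\partial_sg=X\cdot Xg$. Given $0\le g(r)\in L^2(\R^d)$,
define $g(s)$ for $r<s\le1$ by
\[
 \widehat g(s,\xi)=e^{-\langle\Cov(r,s)\xi,\xi\rangle}\,\widehat g(r,\xi).
\]
We call $g$ the \emph{Gaussian evolution} of $g(r)$. By Plancherel's theorem it is an energy
solution of $\partial_sg=X\cdot Xg$, and
\begin{equation}\label{genergy}
 2\int_r^1\|Xg(s)\|_2^2\,ds\le\|g(r)\|_2^2 .
\end{equation}
Also, $g(s)$ is the convolution of $g(r)$ with the Gaussian density of covariance $2\Cov(r,s)$,
whose $L^2$ norm is $(8\pi)^{-d/4}(\det\Cov(r,s))^{-1/4}$. The Cauchy--Schwarz inequality and
\eqref{gram} give
\begin{equation}\label{gsup}
 0\le g(s)\le\kappa\,(s-r)^{-\frac Q4}\|g(r)\|_2 .
\end{equation}
This is the only place where the lower bound in \eqref{gram}, that is, hypoellipticity, is used.

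\begin{lemma}[Energy comparison]\label{lcomp}
Let $u$ be an energy solution of \eqref{red} on $[r,1]$, let $g\ge0$ be a Gaussian evolution
starting at time $r$, and let $k\ge0$. Put $w=(u-k-g)_+$ and $K=7M^3$. Then, for $r\le s\le1$,
\begin{equation}\label{comp}
 \|w(s)\|_2^2\le\|w(r)\|_2^2+K\|g(r)\|_2^2+K\Lambda^2\int_r^s\!\!\int_{\{w>0\}}u^2 .
\end{equation}
\end{lemma}

\begin{proof}
The chain rule (Lemma \ref{lchain}), applied to $u-g$, gives
\[
 \frac12\frac{d}{ds}\|w\|_2^2=\int_{\{w>0\}}\Big(-\langle AXu+au-Xg,Xw\rangle
 +\langle b,Xu\rangle w+cuw\Big).
\]
On $\{w>0\}$ we have $Xu=Xw+Xg$ and $0<w\le u$. Since $\|A-I\|\le M$, the integrand is at most
\[
 -\frac1M|Xw|^2+\big(M|Xg|+2\Lambda u\big)|Xw|+\Lambda u|Xg|+\Lambda^2u^2
 \le M^3|Xg|^2+\frac72M\Lambda^2u^2,
\]
by Young's inequality. Now integrate in time and use \eqref{genergy}.
\end{proof}

Taking $k=0$ and $g=0$ in \eqref{comp}, we get from Gronwall's lemma
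\begin{equation}\label{pos}
 \|u(s)_+\|_2^2\le e^{K\Lambda^2}\|u(r)_+\|_2^2,\qquad r\le s\le1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{tsup}]
We show that if $\|u(s)_+\|_2\le1$ on $[\frac12,1]$, then $u(1)\le C\Lambda^{Q/2}$. By \eqref{pos}
and $\Lambda\ge1$, the theorem follows on applying this to suitable multiples of $u$ and $-u$.

Put $\eps=1/(1+K)$, so that $(1-\eps)^2+K\eps^2=1-\eps$, and set
\[
 \theta=1-\frac\eps2,\qquad q=\theta^{\frac1{Q+2}},\qquad
 h=\frac{\eps(1-q)^2}{8K\Lambda^2}<\frac12,\qquad
 N=\frac{2\kappa}{1-q}\big(h(1-q^2)\big)^{-\frac Q4}=C\Lambda^{\frac Q2}.
\]
The times, the levels and the half-gaps between levels are
\[
 s_n=1-hq^{2n},\qquad k_n=N(1-q^n),\qquad \delta_n=\tfrac12(k_{n+1}-k_n)=\tfrac12N(1-q)q^n .
\]
We claim that, for every $n\ge0$,
\begin{equation}\label{ind}
 \|(u(s)-k_n)_+\|_2^2\le\theta^n,\qquad s_n\le s\le1 .
\end{equation}
Taking $s=1$ and letting $n\to\infty$ then gives $u(1)\le N$, as required.

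For $n=0$, \eqref{ind} is our hypothesis. Assume it for some $n$ and write $v=(u-k_n)_+$. Let $g$ be
the Gaussian evolution of $g(s_n)=\eps v(s_n)$, and put
\[
 w=(u-k_n-\delta_n-g)_+ .
\]
Then $w(s_n)\le(1-\eps)v(s_n)$. On $\{w>0\}$ we have $v>\delta_n$, hence
$0<u=v+k_n\le(N/\delta_n)\,v$. So Lemma \ref{lcomp} gives, for $s_n\le s\le1$,
\[
 \|w(s)\|_2^2\le\Big((1-\eps)^2+K\eps^2+K\Lambda^2hq^{2n}\frac{N^2}{\delta_n^2}\Big)\theta^n
 =\Big(1-\eps+\frac\eps2\Big)\theta^n=\theta^{n+1}.
\]
For $s\ge s_{n+1}$, \eqref{gsup} and the identity $\theta^{n/2}=q^{nQ/2}q^n$ give
\[
 g(s)\le\kappa\big(h(1-q^2)q^{2n}\big)^{-\frac Q4}\theta^{\frac n2}=\delta_n .
\]
Thus $(u-k_{n+1})_+\le w$ on $[s_{n+1},1]$, which proves \eqref{ind} for $n+1$.
\end{proof}

\section{The Gaussian upper bound}\label{sec3}
Let $P_{s,r}$ be the operator on $L^2(\R^d)$ that sends $u(r)$ to $u(s)$ for energy solutions of
\eqref{red}. It is well defined by Lemma \ref{lcauchy}. We first bound the kernel of $P_{1,0}$
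uniformly, and then add the decay.

\begin{theorem}[Nash upper bound]\label{tnash}
For every reduced equation there is a measurable function $p$ on $\R^d\times\R^d$ such that
$0\le p\le e^{C\Lambda^2}$ and
\[
 P_{1,0}\varphi(z)=\int_{\R^d}p(z,\zeta)\varphi(\zeta)\,d\zeta,\qquad\varphi\in L^1\cap L^2 .
\]
\end{theorem}

\begin{proof}
By Lemma \ref{lcauchy}, $P_{1,0}=P_{1,1/2}P_{1/2,0}$, and the adjoint of $P_{1/2,0}$ is the operator
$\widehat P_{1,1/2}$ of another reduced equation with the same constants. Apply Theorem \ref{tsup}
to both equations. By duality,
\[
 \|P_{1,0}\varphi\|_\infty\le e^{C\Lambda^2}\|P_{1/2,0}\varphi\|_2\le e^{2C\Lambda^2}\|\varphi\|_1 .
\]
A bounded operator from $L^1(\R^d)$ to $L^\infty(\R^d)$ has a kernel in $L^\infty(\R^{2d})$ whose
norm is the operator norm (the Dunford--Pettis theorem \cite{DP}). The kernel is non-negative
because, by \eqref{pos}, $\varphi\le0$ implies $P_{1,0}\varphi\le0$.
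\end{proof}

\begin{theorem}\label{tgauss}
The kernel $p$ satisfies $p(z,\zeta)\le\exp\big(C\Lambda^2-|z-\zeta|^2/C\big)$ almost everywhere.
\end{theorem}

\begin{proof}
Fix $\xi\in\R^d$ and $j\in\mathbb N$, and put $\psi(z)=j\tanh(\langle\xi,z\rangle/j)$. This function
is bounded, and $\eta:=X\psi$ satisfies $|\eta|\le\kappa|\xi|$. By the product rule, $u$ is an
energy solution of \eqref{red} if and only if $e^{-\psi}u$ is an energy solution of the equation
with the same $X$ and $A$, and with $a,b,c$ replaced by
\[
 a+A\eta,\qquad b+A\eta,\qquad c+\langle A\eta+a+b,\eta\rangle .
\]
This is a reduced equation with $\Lambda+M\kappa|\xi|$ in place of $\Lambda$, and its kernel is
$e^{-\psi(z)}p(z,\zeta)e^{\psi(\zeta)}$. Apply Theorem \ref{tnash} to it and let $j\to\infty$. We
obtain $C_1=C_1(M,\kappa,Q)$ such that
\[
 p(z,\zeta)\le\exp\big(C_1\Lambda^2+C_1|\xi|^2+\langle\xi,z-\zeta\rangle\big)\qquad\text{a.e.}
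\]
Outside a single null set this holds for all rational $\xi$, hence for all $\xi$. Take
$\xi=(\zeta-z)/(2C_1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
{\bf Step 1: the bound.} Let $\varphi\in C_0^\infty(\R^d)$ and $t<T$. By Lemmas \ref{lred} and
\ref{lcauchy}, equation \eqref{PDE} has exactly one weak solution $u\in C([t,T];L^2)$ with
$D_{m_0}u\in L^2(]t,T[\times\R^d)$ and $u(T)=\varphi$. By uniqueness, the solutions for different
$t$ are restrictions of one function $u$.

Let $\lambda=\sqrt{T-t}\le\sqrt{T_0}$, and let $p$ be the kernel of the corresponding reduced
equation. Evaluating \eqref{subst} at $s=0$ and $s=1$, we find
$u(t,x)=\int\Gamma(t,x;T,y)\varphi(y)\,dy$, where
\[
 \Gamma(t,x;T,y):=\lambda^{-Q}p(z,\zeta),\qquad z=e^{B_\lambda}\Dil(\lambda)^{-1}x,\qquad
 \zeta=\Dil(\lambda)^{-1}y .
\]
Since $e^{-B_\lambda}\Dil(\lambda)^{-1}=\Dil(\lambda)^{-1}e^{-\lambda^2B}$, we have
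\[
 \big|\Dil(\lambda^{-1})\big(x-e^{-\lambda^2B}y\big)\big|=\big|e^{-B_\lambda}(z-\zeta)\big|
 \le e^{\|B_\lambda\|}|z-\zeta| .
\]
So Theorem \ref{tgauss} and Lemma \ref{lred} give \eqref{bound} almost everywhere, with
$C=C(M,B,T_0)$.

\medskip\noindent{\bf Step 2: identification.} By Theorem \ref{tgauss},
$\int\Gamma\,dy=\int p\,d\zeta$ is bounded uniformly for $T-t\le T_0$. As $T_0$ is arbitrary, $u$ is
bounded on every strip, and $\Gamma$ is a fundamental solution. If $\Gamma'$ is another one, then
Lemmas \ref{lred} and \ref{luniq} show that $\Gamma$ and $\Gamma'$ produce the same $u$ for every
$\varphi$. Hence $\Gamma'(t,\cdot\,;T,\cdot)=\Gamma(t,\cdot\,;T,\cdot)$ almost everywhere. Finally,
under separate continuity, \eqref{bound} extends first to all $y$ for almost every $x$, and then to
all $x$.
\end{proof}

\begin{remark}
The same proof allows a term $\sum_{i\le m_0}b_i\partial_{x_i}u$ with bounded measurable $b_i$ in
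\eqref{PDE}. If the $\ast$-blocks and all lower order terms vanish, then $B_\lambda=B$ and one can
take $\Lambda=1$, so the constant in \eqref{bound} does not depend on $T_0$.
\end{remark}

\appendix
\section{The $L^2$ theory}\label{app}
The facts below are standard; see \cite{Lions} for parabolic equations and \cite{AIN} for kinetic
ones. Their proofs are short here because $X$ commutes with convolution in $z$.

\begin{lemma}[Chain rule]\label{lchain}
Let $S=\,]r,r'[\times\R^d$. Suppose that $u,Xu,F,f\in L^2(S)$ and $\partial_su=X\cdot F+f$. Then
$u\in C([r,r'];L^2)$. If $w=(u-k)_+$ with $k\ge0$, then $Xw=\mathbf 1_{\{u>k\}}Xu$, the function
$\|w(s)\|_2^2$ is absolutely continuous, and
\begin{equation}\label{chain}
 \frac12\frac{d}{ds}\|w\|_2^2=\int_{\R^d}\big(fw-\langle F,Xw\rangle\big).
\end{equation}
The identity \eqref{chain} also holds for $w=u$.
\end{lemma}

\begin{proof}
For fixed $s$, each component of $X$ is a derivative in a constant direction. So the formula for
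$Xw$ is the one-dimensional Sobolev chain rule on almost every line in that direction.

Let $u_j,F_j,f_j$ be the mollifications of $u,F,f$ in $z$. Then $\partial_su_j=X\cdot F_j+f_j$, so
$u_j\in H^1(S)$ and both versions of \eqref{chain} hold for $u_j$. Also $u_j,Xu_j,F_j,f_j$ converge
in $L^2(S)$ to $u,Xu,F,f$. Integrate the identity for $u_i-u_j$ between two times and average over
one of them. This shows that $(u_j)$ is a Cauchy sequence in $C([r,r'];L^2)$. Therefore
$(u_j-k)_+\to w$ in that space. The functions $X(u_j-k)_+$ are bounded in $L^2(S)$, so they converge
weakly to $Xw$. We can now pass to the limit in the integrated form of \eqref{chain}, and likewise
for $w=u$.
\end{proof}

\begin{lemma}\label{lcauchy}
For $0\le r<s\le1$ and $\varphi\in L^2(\R^d)$, equation \eqref{red} has a unique energy solution on
$[r,s]$ with $u(r)=\varphi$. The operators $P_{s,r}\varphi=u(s)$ are bounded on $L^2$, and
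\[
 P_{s,r}=P_{s,\rho}P_{\rho,r}\quad(r<\rho<s),\qquad P_{s,r}^*=\widehat P_{1-r,1-s}.
\]
Here $\widehat P$ belongs to the reduced equation obtained by replacing $(a,b)$ with $(-b,-a)$ and
evaluating $\sigma$ and all coefficients at the reflected time $1-s$.
\end{lemma}

\begin{proof}
For any energy solution, \eqref{chain} with $w=u$ and Young's inequality give
\begin{equation}\label{energy}
 \frac{d}{ds}\|u\|_2^2+\frac1M\|Xu\|_2^2\le6M\Lambda^2\|u\|_2^2 .
\end{equation}
This yields uniqueness, boundedness and the composition rule.

For existence, let $\Pi_j$ be the Fourier projection onto $\{|\xi|\le j\}$ and let $\mathcal L_s$ be
the operator on the right of \eqref{red}. The problem $u_j'=\Pi_j\mathcal L_su_j$,
$u_j(r)=\Pi_j\varphi$, is a linear ordinary differential equation in $\Pi_jL^2$ with bounded,
strongly measurable coefficients. Its solution satisfies \eqref{energy}, so along a subsequence
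$u_j$ and $Xu_j$ converge weakly in $L^2(]r,s[\times\R^d)$ to some $u$ and to $Xu$. For
$\phi\in C_0^\infty([r,s[\times\R^d)$, test the equation with $\Pi_j\phi$, which tends to $\phi$ in
$H^1$. In the limit, $u$ solves \eqref{red} with initial value $\varphi$. It is continuous in $L^2$
by Lemma \ref{lchain}.

The reflected equation satisfies \eqref{gram} and \eqref{coef} with the same constants. If
$\widehat u$ is an energy solution of it, then $v(s)=\widehat u(1-s)$ solves
\[
 -\partial_sv=X\cdot(AXv-bv)-\langle a,Xv\rangle+cv .
\]
Applying \eqref{chain} to $u+v$ and $u-v$ and subtracting, we get $\frac{d}{ds}\int uv=0$. This is
the formula for $P_{s,r}^*$.
\end{proof}

\begin{lemma}\label{luniq}
Let $u\in C([0,1];L^2_\loc)$ be a bounded distributional solution of \eqref{red} with
$Xu\in L^2_\loc(]0,1[\times\R^d)$ and $u(0)=0$. Then $u=0$.
\end{lemma}

\begin{proof}
Put $F=AXu+au$, $f=\langle b,Xu\rangle+cu$ and $\chi(z)=(e^{-|z|}-\delta)_+$ with $\delta>0$. The
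function $\chi$ is Lipschitz with compact support, and
$\partial_s(\chi u)=X\cdot(\chi F)+\chi f-\langle F,X\chi\rangle$. On compact subintervals of
$]0,1[$, Lemma \ref{lchain} and Young's inequality give
\[
 \frac12\frac{d}{ds}\|\chi u\|_2^2=\int_{\R^d}\big(\chi^2fu-\chi^2\langle F,Xu\rangle
 -2\chi u\langle F,X\chi\rangle\big)\le C'\|e^{-|z|}u\|_2^2,
\]
with $C'$ independent of $\delta$. Integrate in time, let $\delta\to0$, and apply Gronwall's lemma
to the bounded function $\|e^{-|z|}u(s)\|_2^2$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AR} F.~Anceschi and A.~Rebucci, \emph{On the fundamental solution for degenerate Kolmogorov
equations with rough coefficients}, arXiv:2112.06042.

\bibitem{Aronson} D.~G. Aronson, \emph{Bounds for the fundamental solution of a parabolic equation},
Bull. Amer. Math. Soc., 73 (1967), pp.~890--896.

\bibitem{Auscher} P.~Auscher, \emph{Fundamental solutions to Kolmogorov-Fokker-Planck equations with
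unbounded lower order terms}, arXiv:2611.02886.

\bibitem{AIN} P.~Auscher, C.~Imbert and L.~Niebel, \emph{Fundamental solutions to
Kolmogorov-Fokker-Planck equations with rough coefficients: existence, uniqueness, upper estimates},
arXiv:2403.17468.

\bibitem{AN} P.~Auscher and L.~Niebel, \emph{Existence and upper bounds of fundamental solutions to
kinetic equations with rough non-local diffusion}, arXiv:2610.06214.

\bibitem{CPP} C.~Cinti, A.~Pascucci and S.~Polidoro, \emph{Pointwise estimates for a class of
non-homogeneous Kolmogorov equations}, Math. Ann., 340 (2008), pp.~237--264.

\bibitem{Davies} E.~B. Davies, \emph{Explicit constants for Gaussian upper bounds on heat kernels},
Amer. J. Math., 109 (1987), pp.~319--333.

\bibitem{DG} E.~De Giorgi, \emph{Sulla differenziabilit\`a e l'analiticit\`a delle estremali degli
integrali multipli regolari}, Mem. Accad. Sci. Torino Cl. Sci. Fis. Mat. Nat. (3), 3 (1957),
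pp.~25--43.

\bibitem{DP} N.~Dunford and B.~J. Pettis, \emph{Linear operations on summable functions}, Trans.
Amer. Math. Soc., 47 (1940), pp.~323--392.

\bibitem{FS} E.~B. Fabes and D.~W. Stroock, \emph{A new proof of Moser's parabolic Harnack
inequality using the old ideas of Nash}, Arch. Rational Mech. Anal., 96 (1986), pp.~327--338.

\bibitem{Gaddy} P.~Gaddy, \emph{Nash-Aronson estimate for the linear kinetic Fokker-Planck
equation}, arXiv:2604.22944.

\bibitem{GIMV} F.~Golse, C.~Imbert, C.~Mouhot and A.~F. Vasseur, \emph{Harnack inequality for
kinetic Fokker-Planck equations with rough coefficients and application to the Landau equation},
Ann. Sc. Norm. Super. Pisa Cl. Sci. (5), 19 (2019), pp.~253--295.

\bibitem{HLW} C.~Henderson, G.~Lucertini and W.~Wang, \emph{A kinetic Nash inequality and precise
boundary behavior of the kinetic Fokker-Planck equation}, arXiv:2407.08785.

\bibitem{KM} T.~Kilpel\"ainen and J.~Mal\'y, \emph{The Wiener test and potential estimates for
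quasilinear elliptic equations}, Acta Math., 172 (1994), pp.~137--161.

\bibitem{LP} A.~Lanconelli and A.~Pascucci, \emph{Nash estimates and upper bounds for
non-homogeneous Kolmogorov equations}, Potential Anal., 47 (2017), pp.~461--483; arXiv:1606.06453.

\bibitem{LPP} A.~Lanconelli, A.~Pascucci and S.~Polidoro, \emph{Gaussian lower bounds for
non-homogeneous Kolmogorov equations with measurable coefficients}, J. Evol. Equ., 20 (2020),
pp.~1399--1417.

\bibitem{LPo} E.~Lanconelli and S.~Polidoro, \emph{On a class of hypoelliptic evolution operators},
Rend. Sem. Mat. Univ. Politec. Torino, 52 (1994), pp.~29--63.

\bibitem{Lions} J.-L. Lions, \emph{\'Equations diff\'erentielles op\'erationnelles et probl\`emes
aux limites}, Springer, Berlin, 1961.

\bibitem{Nash} J.~Nash, \emph{Continuity of solutions of parabolic and elliptic equations}, Amer. J.
Math., 80 (1958), pp.~931--954.

\bibitem{PP03} A.~Pascucci and S.~Polidoro, \emph{A Gaussian upper bound for the fundamental
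solutions of a class of ultraparabolic equations}, J. Math. Anal. Appl., 282 (2003), pp.~396--409.

\bibitem{PP04} A.~Pascucci and S.~Polidoro, \emph{The Moser's iterative method for a class of
ultraparabolic equations}, Commun. Contemp. Math., 6 (2004), pp.~395--417.

\end{thebibliography}

\end{document}
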